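\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{remark}{Remark}
\newenvironment{restate}[1]
 {\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cl}{\operatorname{cl}}

\title{Lean decompositions for submodular width parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erde extended Thomas' theorem on lean tree-decompositions to separation systems and to matroids. We prove a stronger form of leanness, for every submodular measure of the size of a bag in any finite universe of separations. It follows that Erde's linked and lean trees can be taken to be the same tree, as he expected. It also follows that every matroid has a tree-decomposition of optimal width in which independent sets in the bags are linked, simultaneously in all extensions of the matroid. Finally, we show that every symmetric submodular function has a lean branch-decomposition of optimal width, strengthening a theorem of Geelen, Gerards and Whittle.
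\end{abstract}

\section{Introduction}
A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $V_t\subseteq V(G)$ to each node $t$ of a tree $T$. Every vertex and every edge of $G$ must lie in a bag, and the nodes whose bags contain a given vertex must form a subtree. The \emph{width} of the decomposition is $\max_t|V_t|-1$, and the least possible width is the \emph{tree-width} $\tw(G)$.

\begin{defn}\label{d:thomas}
A tree-decomposition is \emph{lean} if any two sets $Z\subseteq V_t$ and $Z'\subseteq V_{t'}$ of the same size $k$ are joined by $k$ disjoint paths, unless $|V_u\cap V_{u'}|<k$ for some edge $uu'$ of $T$ between $t$ and $t'$.
\end{defn}

\begin{theorem}[Thomas \cite{T}]\label{t:thomas}
Every graph $G$ has a lean tree-decomposition of width $\tw(G)$.
\end{theorem}

Bellenbaum and Diestel \cite{BD} found a short proof. Geelen, Gerards and Whittle \cite{GGW} showed that symmetric submodular functions have optimal branch-decompositions with the weaker property of being \emph{linked}. Erde \cite{E} brought these results into the separation systems of Diestel and Oum \cite{D,DO}, where a kind of decomposition is specified by a family $\F$ of stars. If $\F$ is fixed under shifting, he obtained linked trees over $\F$ \cite[Theorem 3.2]{E}. For set separations whose order comes from a non-decreasing submodular function $r$, he also obtained $\F$-lean trees over $\F$ \cite[Theorem 4.1]{E}. He suggested at the end of his Section 4 that one tree should have both properties. His main application is that every matroid has a lean tree-decomposition of optimal width.

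That application tests only the elements which the decomposition maps to a node. The width of a node, however, can be large even if no element is mapped to it. In fact any optimal decomposition of a connected matroid passes this test once each element is moved to a leaf of its own (see Section~\ref{s:mat}). For a represented matroid the object whose dimension is the width of a node is a subspace, and one would like to link arbitrary independent subsets of these subspaces. We prove this, and representability turns out to be unnecessary. A node has a \emph{bag} in every extension of the matroid, and one decomposition serves for all extensions.

\begin{restate}{t:matroid}
Every matroid $M$ has a tree-decomposition of width $\tw(M)$ with the following property. Let $N$ be an extension of $M$ of the same rank, and let $Z$ and $Z'$ be independent $k$-sets of $N$ in the bags of $t$ and $t'$. Then either an edge of the tree between $t$ and $t'$ has order less than $k$, or there is a set $I\subseteq E(M)$ such that $I\cup Z$ and $I\cup Z'$ are both bases of $N$.
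\end{restate}

Contracting $I$ makes $Z$ and $Z'$ span each other, so $I$ plays the role of the $k$ disjoint paths.

The idea is to dispense with the sets $Z$ and $Z'$. We start from any \emph{size function} on the stars of a finite universe, subject to two axioms, and use it to define the \emph{share} of a bag that lies on one side of a separation. A tree is lean if no separation has smaller order than its share of one bag, the opposite share of another, and all the edges between them. Our main result, Theorem~\ref{t:main}, says that lean trees of optimal width always exist. The same argument gives the common strengthening that Erde suggested, in this greater generality.

\begin{restate}{t:both}
Let $S$ be a finite universe with a size function, and let $\F$ be a family of stars which is fixed under shifting. If there is an $S$-tree over $\F$, then there is one which is both linked and $\F$-lean.
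\end{restate}

As Erde points out, $\F$-leanness is vacuous for branch-decompositions. Our form of leanness has a version for them which is not, and which implies linkedness.

\begin{restate}{t:branch}
Every symmetric submodular function on a finite set with at least two elements has a lean branch-decomposition of optimal width.
\end{restate}

For graphs this gives the conclusion of Theorem~\ref{t:thomas} for subsets of the middle sets of an optimal branch-decomposition. The closest earlier results we know are the analogous statement for tree-cut decompositions, due to Giannopoulou, Kwon, Raymond and Thilikos \cite{GKRT}, and a theorem of Fomin and Korhonen \cite{FK}. The latter improves a branch-decomposition at one edge of maximum width, using a tripartition whose parts have less than half that width.

The proofs follow the scheme of \cite{BD,GGW,E}: glue two shifted copies of the tree along a separation of least order, chosen to be nested with as much of the tree as possible. The submodularity axiom is adapted from Amini, Mazoit, Nisse and Thomass\'e \cite{AMNT}. The main new step is Lemma~\ref{l:uncross}, which shows that obstructions to our stronger property can still be uncrossed.

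Section~\ref{s:back} sets up the framework. Section~\ref{s:lean} contains the general theorems, and Section~\ref{s:branch} treats branch-decompositions. Section~\ref{s:app} gives the applications, and examples showing that an order function cannot take the place of the size function.

\section{Background material}\label{s:back}
\subsection{Notation}
All trees, ground sets and lattices are finite. The path between nodes $t,t'$ of a tree $T$ is $tTt'$. For edges $e,f$, the path $eTf$ includes both $e$ and $f$. An oriented edge \emph{points away from} $t$ if its tail is nearer to $t$ than its head. We write $\sigma+s$ for a multiset $\sigma$ with one further member $s$.

Suppose the nodes of our trees have weights in a fixed finite totally ordered set. We call $T'$ \emph{smaller} than $T$ if, at the largest weight for which their numbers of nodes differ, $T'$ has fewer nodes. This order is well-founded, and a smaller tree has no greater maximum weight.

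\begin{lemma}\label{l:count}
Call the weights up to some threshold \emph{light}, and the others \emph{heavy}. Suppose that each node of $T'$ is a \emph{child} of one node of $T$, that light nodes have only light children, and that each heavy node of $T$ either
\begin{itemize}
\item has only children of smaller weight, or
\item has one child of its own weight, all its other children being light.
\end{itemize}
If some heavy node is of the first kind, then $T'$ is smaller than $T$.
\end{lemma}
\begin{proof}
Let $p$ be the largest weight of a heavy node of the first kind. For $q\ge p$, the nodes of weight $q$ in $T'$ correspond bijectively to the nodes of weight $q$ and of the second kind in $T$. So the counts agree above $p$, and $T'$ has fewer nodes of weight $p$.
\end{proof}

\subsection{Separation systems}
A \emph{universe} \cite{D} is a lattice $S$ with an order-reversing involution $*$. Its elements are \emph{separations}, and its least and greatest elements are $\bot$ and $\top$. We have $(s\vee x)^*=s^*\wedge x^*$. The standard example is a universe of \emph{set separations}. Its elements are pairs $(A,B)$ with $A\cup B=V$, and
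\[
(A,B)^*=(B,A),\qquad (A,B)\vee(C,D)=(A\cup C,B\cap D).
\]

The \emph{orientations} of $s$ are $s$ and $s^*$. Two separations are \emph{nested} if an orientation of one lies below an orientation of the other. Otherwise they \emph{cross}. The following fact is standard.

\begin{lemma}\label{l:fish}
If $x$ and $s$ cross and $u$ is nested with both, then $u$ is nested with $x\wedge s$.
\end{lemma}
\begin{proof}
Choose orientations with $u_1\le x'$ and $u_2\le s'$. If $u_2=u_1^*$ then $s'^*\le u_1\le x'$, so $x$ and $s$ would be nested. Hence $u_1=u_2$. If $x'=x$ and $s'=s$ then $u_1\le x\wedge s$. Otherwise $u_1\le x^*\vee s^*=(x\wedge s)^*$.
\end{proof}

An \emph{order function} is a map $s\mapsto|s|\in\R$ with $|s|=|s^*|$ and $|s\vee x|+|s\wedge x|\le|s|+|x|$. For $a\le b$ let
\[
\lambda(a,b)=\min\{|x| : a\le x\le b\}.
\]
We say that $x$ is \emph{linked to} $a$ if $a\le x$ and $|x|=\lambda(a,x)$.

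\subsection{$S$-trees and shifting}
A \emph{star} is a finite multiset of separations in which any two members $s,u$ satisfy $s\le u^*$. An \emph{$S$-tree} is a tree $T$ whose oriented edges are labelled by separations so that two conditions hold. Reversing an edge applies $*$ to its label, and for each node $t$ the labels of the edges oriented into $t$ form a star $\sigma_t$. (These are the tame $S$-trees of \cite{E}.) The tree is \emph{over} $\F$ if every $\sigma_t$ lies in $\F$. It is an \emph{$S_k$-tree} if all its labels have order less than $k$.

Labels increase along directed paths, so any two labels are nested. Moreover, if an edge $g$ pointing away from $t$ has label $s$, then
\begin{equation}\label{e:away}
s^*\le w,\quad\text{where $w\in\sigma_t$ is the label of the edge at $t$ that leads towards $g$.}
\end{equation}
Let $\mu(t,t')$ be the least order of a label on $tTt'$, with $\mu(t,t)=\infty$. The tree is \emph{linked} if, for every directed path with first label $a$ and last label $b$, the least order of a label on the path is $\lambda(a,b)$.

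For a star $\sigma$, a member $s\in\sigma$ and a separation $x$, define the stars
\[
\sigma(s\to x)=\{v\wedge x^*: v\in\sigma-s\}+(s\vee x),
\qquad
\sigma^x=\{v\wedge x^*: v\in\sigma\}+x .
\]
A family $\F$ of stars is \emph{fixed under shifting} if $\sigma(s\to x)\in\F$ whenever $s\in\sigma\in\F$ and $x$ is linked to some $a\le s$. This is the condition of \cite{E}, stated without reference to a tree. A separation $a$ is \emph{addable at} $t$ if $\sigma_t+a\in\F$.

\subsection{Size functions}
For stars $\sigma,\tau$ write $\sigma\preceq\tau$ if every member of $\sigma$ lies below some member of $\tau$.

\begin{defn}
A \emph{size function} on $S$ assigns a real number $\sz{\sigma}$ to each star so that
\begin{itemize}
\item[(S1)] if $\sigma\preceq\tau$ then $\sz{\tau}\le\sz{\sigma}$;
\item[(S2)] $\sz{\sigma(s\to u^*)}+\sz{\tau(u\to s^*)}\le\sz{\sigma}+\sz{\tau}$ for all $s\in\sigma$ and $u\in\tau$.
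\end{itemize}
The \emph{order} of $s$ is $|s|=\sz{\{s,s^*\}}$. The \emph{share} of $x$ in $\sigma$ is
\[
m_\sigma(x)=\sz{\sigma}-\sz{\sigma^x}+|x|.
\]
\end{defn}

Applying (S2) to stars of the form $\{s,s^*\}$ shows that $|\cdot|$ is an order function. By (S1) we have $|s|\le\sz{\sigma}$ for all $s\in\sigma$. Also by (S1), the size of a star depends only on its underlying set, so there are finitely many sizes. In an $S$-tree we call $\sz{\sigma_t}$ the \emph{size} of $t$ and write $m_t$ for $m_{\sigma_t}$. The largest size of a node is the \emph{width} of the tree.

\begin{lemma}\label{l:share}
For every star $\sigma$ the following hold.
\begin{itemize}
\item[(a)] $m_\sigma(x)\le\sz{\sigma}$.
\item[(b)] If $a\le x$ then $m_\sigma(a)\le m_\sigma(x)$.
\item[(c)] If $x\le s$ for some $s\in\sigma$ then $m_\sigma(x)\le|x|$, with equality if $x\in\sigma$.
\item[(d)] If $\sigma+a$ is a star then $m_\sigma(a)\ge|a|$.
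\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $x\in\sigma^x$. For (b), apply (S2) to $a\in\sigma^a$ and $x^*\in\{x,x^*\}$. This gives $\sz{\sigma^x}+|a|\le\sz{\sigma^a}+|x|$. In (c) we have $\sigma^x\preceq\sigma$, and also $\sigma\preceq\sigma^x$ if $x\in\sigma$. In (d) we have $\sigma\preceq\sigma+a=\sigma^a$.
\end{proof}

\begin{defn}\label{d:lean}
Let $k\in\R\cup\{\infty\}$. An $S$-tree is \emph{$k$-lean} if
\[
|x|\ge\min\{m_t(x),\,m_{t'}(x^*),\,\mu(t,t')\}
\]
for all nodes $t,t'$ and all $x\in S$ with $|x|<k$. It is \emph{lean} if it is $\infty$-lean.

An $S$-tree over $\F$ is \emph{$\F$-lean} if
\begin{equation}\label{e:Flean}
\lambda(a,a'^*)\ge\min\{m_t(a),\,m_{t'}(a'),\,\mu(t,t')\}
\end{equation}
whenever $a$ is addable at $t$, $a'$ is addable at $t'$, and $a\le a'^*$.
\end{defn}

We next check that this framework contains that of \cite[Theorem 4.1]{E}. Let $r:2^V\to\R$ be non-decreasing and submodular. The following telescoping inequality is a variant of those used in \cite{DO,E}.

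\begin{lemma}\label{l:tele}
Let $B_1,\dots,B_n\subseteq V$ satisfy $B_i\cup B_j=V$ for $i\ne j$, and let $C$ be a subset of every $B_i$. Then for all $X\subseteq V$,
\[
\sum_{i=1}^n\bigl(r(B_i\cup X)-r(B_i)\bigr)\le r(X)-r(X\cap C).
\]
\end{lemma}
\begin{proof}
Let $X_i=X\cap B_1\cap\dots\cap B_i$. An element outside $B_i$ lies in every other $B_j$, so $X_{i-1}\cup B_i=X\cup B_i$. Submodularity gives $r(B_i\cup X)-r(B_i)\le r(X_{i-1})-r(X_i)$. Now sum over $i$ and use $X_n\supseteq X\cap C$.
\end{proof}

\begin{lemma}\label{l:rank}
On any universe of set separations of $V$,
\[
\sz{\sigma}_r=r(V)-\sum_{(A,B)\in\sigma}\bigl(r(V)-r(B)\bigr)
\]
is a size function. It satisfies $|(X,Y)|=r(X)+r(Y)-r(V)$ and
\begin{equation}\label{e:share}
m_\sigma(X,Y)=r(X)-\sum_{(A,B)\in\sigma}\bigl(r(B\cup X)-r(B)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The two formulas follow by substitution. Note that the second sets of the members of a star satisfy the hypothesis of Lemma~\ref{l:tele}.

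For (S1), assign each member of $\sigma$ to a member of $\tau$ above it. Suppose $(A_1,B_1),\dots,(A_n,B_n)$ are assigned to $(A,B)$. Lemma~\ref{l:tele} with $X=V$ and $C=B$ gives $\sum_i(r(V)-r(B_i))\le r(V)-r(B)$. Summing over $\tau$ proves (S1).

For (S2), let $s=(A,B)$ and $u=(C,D)$, and let $(A_i,B_i)$ be the other members of $\sigma$. Each $B_i$ contains $A$, so Lemma~\ref{l:tele} gives
\begin{align*}
\sz{\sigma(s\to u^*)}_r-\sz{\sigma}_r
&=r(B\cap C)-r(B)+\sum_i\bigl(r(B_i\cup D)-r(B_i)\bigr)\\
&\le r(B\cap C)-r(B)+r(D)-r(D\cap A).
\end{align*}
The corresponding bound for $\tau$ is the negative of this one.
\end{proof}

This is the size used in \cite{E}. If $(A,B)$ is addable at $t$ then \eqref{e:share} gives $m_t(A,B)=r(A)$. Also $\mu(t,t')\ge\lambda(a,a'^*)$ for addable $a\le a'^*$, because the labels on $tTt'$ lie between $a$ and $a'^*$. So for $\sz{\cdot}_r$ our $\F$-leanness is exactly Erde's.

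\section{Lean $S_k$-trees}\label{s:lean}
Throughout this section $S$ is a universe with a size function. We compare $S$-trees by taking sizes as weights.

\begin{theorem}\label{t:main}
Let $k\in\R\cup\{\infty\}$. For every $S_k$-tree there is a $k$-lean $S_k$-tree of no greater width.
\end{theorem}

\begin{theorem}\label{t:both}
Let $\F$ be a family of stars which is fixed under shifting. If there is an $S$-tree over $\F$, then there is one which is both linked and $\F$-lean.
\end{theorem}

Fix an $S$-tree $T$ and nodes $t,t'$, possibly equal. Call $x$ a \emph{bottleneck} if it violates the first inequality of Definition~\ref{d:lean}, that is, if
\[
|x|<\mu(t,t'),\qquad \sz{\sigma_t^x}<\sz{\sigma_t},\qquad \sz{\sigma_{t'}^{x^*}}<\sz{\sigma_{t'}}.
\]
This is symmetric under exchanging $(t,x)$ with $(t',x^*)$.

\begin{lemma}\label{l:uncross}
Let $x$ be a bottleneck, let $s$ be the label of an edge pointing away from $t$, and let $\sigma$ be any star containing $s$. If $\sz{\sigma(s\to x)}\ge\sz{\sigma}$, then $y=x\wedge s$ is a bottleneck and $|y|\le|x|$.
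\end{lemma}
\begin{proof}
Let $\tau$ be a star with a member $u$ such that $\sigma(s\to u^*)=\sigma(s\to x)$. Then (S2) and the hypothesis give
\[
\sz{\tau(u\to s^*)}\le\sz{\tau}.
\]
We use this three times.

First let $\tau=\{x,x^*\}$ and $u=x^*$. Then $\tau(u\to s^*)=\{y,y^*\}$, so $|y|\le|x|$.

Next let $\tau=\sigma_{t'}^{x^*}$ and $u=x^*$. Then $\tau(u\to s^*)=\sigma_{t'}^{y^*}$, so $\sz{\sigma_{t'}^{y^*}}\le\sz{\sigma_{t'}^{x^*}}$.

Finally let $\tau=\sigma_t^x$ and $u=w\wedge x^*$, where $w\in\sigma_t$ satisfies $s^*\le w$ as in \eqref{e:away}. We have $s\vee u^*=s\vee w^*\vee x=s\vee x$. Every other member $v$ of $\sigma$ has $v\le s^*\le w$, and so $v\wedge u=v\wedge x^*$. Thus $\sigma(s\to u^*)=\sigma(s\to x)$, as required. The members of $\tau(u\to s^*)$ are
\[
y,\qquad (w\wedge x^*)\vee s^*\le w\wedge y^*,\qquad
v\wedge x^*\wedge s\le v\wedge y^*\quad(v\in\sigma_t-w).
\]
Hence $\tau(u\to s^*)\preceq\sigma_t^y$, and (S1) gives $\sz{\sigma_t^y}\le\sz{\sigma_t^x}$.
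\end{proof}

Given $x$, we build an $S$-tree $T^x$ from two copies $T_1,T_2$ of $T$, writing $u_i$ for the copy of a node $u$ in $T_i$.
\begin{itemize}
\item In $T_1$, the label $s$ of each edge pointing away from $t$ becomes $s\vee x$.
\item In $T_2$, the label $s$ of each edge pointing away from $t'$ becomes $s\vee x^*$.
\item A new edge from $t'_2$ to $t_1$ receives the label $x$.
\end{itemize}
For $u\neq t$ let $s_u\in\sigma_u$ be the label of the last edge of the path from $t$ to $u$. The star at $u_1$ is then $\sigma_u(s_u\to x)$, and the star at $t_1$ is $\sigma_t^x$. The stars in $T_2$ are described symmetrically.

Call $a$ an \emph{anchor at} $t$ if $a\in\sigma_t$ or $\sigma_t+a$ is a star. For example, $\bot$ is an anchor at every node. By \eqref{e:away}, if $a$ is an anchor at $t$ and $s$ labels an edge pointing away from $t$, then $a\le s$ or $a^*\le s$.

\begin{lemma}\label{l:improve}
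Let $a$ and $a'$ be anchors at $t$ and $t'$. Suppose there is a bottleneck $x$ with $a\le x\le a'^*$, and let $\ell$ be the least order of such a bottleneck. Then $x$ can be chosen of order $\ell$ so that $T^x$ is smaller than $T$, and each label of $T^x$ has order at most $\ell$ or at most that of some label of $T$.
\end{lemma}
\begin{proof}
Among the bottlenecks of order $\ell$ between $a$ and $a'^*$, choose $x$ to be nested with as many labels of $T$ as possible. By (S1), any star $\tau$ with $\{x,x^*\}\preceq\tau$ has size at most $\ell$. The two claims below also hold with $(t,a,x,T_1)$ and $(t',a',x^*,T_2)$ exchanged.

\begin{claim}\label{c:tri}
Let $s$ label an edge $g$ pointing away from $t$, and let $\sigma$ be a star containing $s$. Then $\sz{\sigma(s\to x)}\le\ell$, or $\sz{\sigma(s\to x)}<\sz{\sigma}$, or $x\le s$. In the last case $\sigma(s\to x)=\sigma$.
\end{claim}
\begin{proof}[Proof of Claim]
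Suppose that the first two alternatives fail. Then $x^*\not\le s$, since otherwise the member $s\vee x$ lies above both $x$ and $x^*$. As $x^*\le a^*$, it follows that $a^*\not\le s$, and so $a\le s$. By Lemma~\ref{l:uncross}, $y=x\wedge s$ is a bottleneck of order at most $\ell$, and it lies between $a$ and $a'^*$. If $x$ crossed $s$, then by Lemma~\ref{l:fish} $y$ would be nested with more labels than $x$. So $x$ is nested with $s$, and it remains to exclude $x\le s^*$ and $s\le x$.

If $x\le s^*$ then $x$ lies below a member of $\sigma_t$ by \eqref{e:away}. Then $m_t(x)\le|x|$ by Lemma~\ref{l:share}(c), a contradiction.

If $s\le x$ then $s=y$ is a bottleneck, so $|s|<\mu(t,t')$ and $g$ is not on $tTt'$. Thus $g$ also points away from $t'$, and $x^*\le s^*$ lies below a member of $\sigma_{t'}$. Then $m_{t'}(x^*)\le|x|$, again a contradiction.

Hence $x\le s$. The other members $v$ of $\sigma$ satisfy $v\le s^*\le x^*$, so $\sigma(s\to x)=\sigma$.
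\end{proof}

Taking $\sigma=\{s,s^*\}$ gives $|s\vee x|\le\max\{\ell,|s|\}$, which proves the assertion about labels.

Call a node \emph{light} if it has size at most $\ell$, and \emph{heavy} otherwise. The nodes $t$ and $t'$ are heavy by Lemma~\ref{l:share}(a). The other nodes of $tTt'$ are heavy because $\mu(t,t')>\ell$. Since $x$ is a bottleneck, $t_1$ has smaller size than $t$, and $t'_2$ has smaller size than $t'$. Together with Claim~\ref{c:tri}, this shows that light nodes have light copies and that no copy of a heavy node has greater size than the node itself. Say that a heavy node $u$ \emph{survives in $T_i$} if $u_i$ has the same size as $u$.

\begin{claim}\label{c:light}
If $u$ survives in $T_1$, then $u\ne t$, $x\le s_u$, and $u_2$ is light.
\end{claim}
\begin{proof}[Proof of Claim]
We have seen that $u\ne t$, and Claim~\ref{c:tri} gives $x\le s_u$. If the edge labelled $s_u$ also points away from $t'$, then the star at $u_2$ contains $s_u\vee x^*$, which lies above both $x$ and $x^*$. Otherwise that star contains $s_u\wedge x=x$, as well as a member above $x^*$. In either case its size is at most $\ell$.
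\end{proof}

Regard $u_1$ and $u_2$ as the children of $u$. By Lemma~\ref{l:count} it suffices to find a heavy node that survives in neither copy. Suppose there is none. Then every node of $tTt'$ survives in exactly one copy, with $t$ surviving in $T_2$ and $t'$ in $T_1$. So the path from $t$ to $t'$ has an edge $(u,u')$ such that $u$ survives in $T_2$ and $u'$ survives in $T_1$. Let $s$ be its label. Claim~\ref{c:light} for $u'$ gives $x\le s$, and its symmetric version for $u$ gives $x^*\le s^*$. Hence $x=s$, contradicting $|x|<\mu(t,t')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $T$ be a smallest $S_k$-tree. It has least width among all $S_k$-trees. If some pair $t,t'$ had a bottleneck of order less than $k$, then Lemma~\ref{l:improve} with $a=a'=\bot$ would give a smaller $S_k$-tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:both}]
Let $T$ be a smallest $S$-tree over $\F$. Call $a$ \emph{available at} $t$ if it is addable at $t$ or belongs to $\sigma_t$. We show that \eqref{e:Flean} holds whenever $a$ is available at $t$, $a'$ is available at $t'$, and $a\le a'^*$.

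This implies that $T$ is $\F$-lean. To see that it implies linkedness, take a directed path with at least two edges, with first label $a$ and last label $a'^*$. Let $t$ be the head of its first edge and $t'$ the tail of its last. By Lemma~\ref{l:share}(c), the right-hand side of \eqref{e:Flean} is the least order of a label on the path. The reverse inequality holds because these labels lie between $a$ and $a'^*$.

Suppose then that \eqref{e:Flean} fails, and let $\ell=\lambda(a,a'^*)$. By Lemma~\ref{l:share}(b), every separation of order $\ell$ between $a$ and $a'^*$ is a bottleneck. Let $x$ be given by Lemma~\ref{l:improve}. Then $x$ is linked to $a$, and $x^*$ is linked to $a'$.

If $a$ is addable at $t$, then the star at $t_1$ is $(\sigma_t+a)(a\to x)\in\F$. For $u\ne t$ we have $a\le s_u$, so the star at $u_1$ is in $\F$ as well.

Otherwise $a$ labels an edge $e$ oriented into $t$. Delete the copy of $e$ from $T_1$, together with the component that does not contain $t_1$. The star at $t_1$ loses the member $a\wedge x^*$, which lies below its member $x$. So its size is unchanged, and it becomes $\sigma_t(a\to x)\in\F$. Every remaining node $u_1\ne t_1$ has $a\le s_u$, so its star is in $\F$.

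Treat $T_2$ in the same way. The result is an $S$-tree over $\F$. It is smaller than $T$, since $T^x$ is and we have only deleted nodes. This is a contradiction.
\end{proof}

\section{Lean branch-decompositions}\label{s:branch}
Let $E$ be a set with $|E|\ge2$, and let $\lambda:2^E\to\R$ be symmetric and submodular. We will use the standard consequences
\[
\lambda(\emptyset)\le\lambda(P),\qquad
\lambda(P\setminus Q)+\lambda(Q\setminus P)\le\lambda(P)+\lambda(Q).
\]
A \emph{partial branch-decomposition} is a tree of maximum degree at most three with an injection from $E$ to its leaves. It is a \emph{branch-decomposition} if no node has degree two and every leaf is used. Each edge $e$ \emph{displays} a bipartition $\{W_1,W_2\}$ of $E$, and has \emph{width} $|e|=\lambda(W_1)$. The width of the decomposition is the largest width of an edge.

\begin{defn}\label{d:branch}
Let $e$ and $f$ be edges, possibly equal, displaying $\{W_1,W_2\}$ and $\{W'_1,W'_2\}$. A bipartition $(X,Y)$ of $E$ is a \emph{bottleneck} for $e,f$ if $\lambda(X)<|g|$ for every edge $g$ of $eTf$, and
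\[
\lambda(W_i\cap Y)<|e|,\qquad \lambda(W'_i\cap X)<|f|\qquad(i=1,2).
\]
The decomposition is \emph{lean} if no pair of edges has a bottleneck.
\end{defn}

A lean decomposition is linked in the sense of \cite{GGW}. Indeed, suppose $X$ contains the side of $e$ away from $f$, and $Y$ contains the side of $f$ away from $e$. Then the four sets in the definition are $\emptyset,Y,\emptyset,X$. So $\lambda(X)$ is at least the least width on $eTf$.

\begin{theorem}\label{t:branch}
There is a lean branch-decomposition of $\lambda$ of optimal width.
\end{theorem}
\begin{proof}
Repeatedly deleting unused leaves and suppressing nodes of degree two turns a partial branch-decomposition into a branch-decomposition. This does not increase the width. It also preserves leanness, because each new edge replaces a path whose edges all display the same bipartition. So we may work with partial branch-decompositions.

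The weight of a node is the non-increasing list of the widths of its edges, padded with $-\infty$ to length three. We order weights lexicographically. Let $T$ be smallest among the partial branch-decompositions of optimal width, and suppose that $e,f$ have a bottleneck. Choose a bottleneck $(X,Y)$ with $\ell=\lambda(X)$ least, and subject to this nested with as many displayed bipartitions as possible.

Let $T_1$ be a copy of $T$ in which $e$ is subdivided by a node $z_1$. Let $T_2$ be a copy in which $f$ is subdivided by a node $z_2$. Form $T'$ by joining $z_1$ to $z_2$. Place the elements of $Y$ at their leaves in $T_1$, and those of $X$ at their leaves in $T_2$. The edge $z_1z_2$ has width $\ell$. The two \emph{counterparts} of $e$ in $T_1$ have widths $\lambda(W_i\cap Y)<|e|$. Any other edge $g$ has one counterpart in $T_1$, of width $\lambda(F\cap Y)$, where $F$ is the side of $g$ away from $e$. The description of $T_2$ is symmetric, and so is the following claim.

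\begin{claim}\label{c:branch}
A counterpart of an edge $g$ in $T_1$ has width at most $|g|$. If equality holds and $|g|>\ell$, then $g\neq e$ and every counterpart of $g$ in $T_2$ has width at most $\ell$.
\end{claim}
\begin{proof}[Proof of Claim]
We may assume that $g\ne e$ and that $\delta=\lambda(F\cap Y)-\lambda(F)\ge0$. Let $X'=X\setminus F$ and $Y'=Y\cup F$. For every set $P\supseteq F$, comparing $F$ with $P\cap Y$ and with $P\cap X$ gives
\begin{equation}\label{e:push}
\lambda(P\cap Y')\le\lambda(P\cap Y)-\delta,\qquad
\lambda(P\cap X')\le\lambda(P\cap X)-\delta .
\end{equation}
In particular $\lambda(X')\le\ell-\delta$.

We check that $(X',Y')$ is a bottleneck. One side of $e$ contains $F$, and \eqref{e:push} applies to it. The other side is disjoint from $F$, so its intersection with $Y$ is unchanged. The same argument works at $f$ if a side of $f$ contains $F$. Otherwise a side of $f$ is contained in $F$. The two sets to be checked are then $\emptyset$ and $X'$, and both have value at most $\ell<|f|$.

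The choice of $(X,Y)$ now gives $\delta=0$. With Lemma~\ref{l:fish} it also shows that $(X,Y)$ is nested with $(F,E\setminus F)$.

Suppose $|g|>\ell$. Then $\lambda(F\cap Y)>\ell$, which excludes $F\subseteq X$ and $Y\subseteq F$. Also $X\not\subseteq F$, since $(\emptyset,E)$ is not a bottleneck. Hence $F\subseteq Y$. Each counterpart of $g$ in $T_2$ then has a side $F\cap X=\emptyset$ or $X\setminus F=X$, and so has width at most $\ell$.
\end{proof}

Thus $T'$ has optimal width. Call a node \emph{light} if all its edges have width at most $\ell$, and \emph{heavy} otherwise. By the claim, neither copy of a node has greater weight than the node, and light nodes have light copies. Say that a heavy node \emph{survives in $T_i$} if its copy there has the same weight. In that case all its edges keep their widths in $T_i$, so its other copy is light. No end of $e$ survives in $T_1$, and no end of $f$ survives in $T_2$.

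The children of a node are its two copies. In addition, we make $z_1$ a child of an end $u$ of $e$. All edges at $z_1$ have width less than $|e|$, so $z_1$ has smaller weight than $u$. If $u$ survives, then $e$ keeps its width in $T_2$, and $z_1$ is light by the claim. In the same way we make $z_2$ a child of an end of $f$.

Since $T'$ is not smaller than $T$, Lemma~\ref{l:count} shows that every heavy node survives. All nodes of $eTf$ are heavy. The two ends of an edge of $eTf$ survive in the same copy, since by the claim the edge cannot keep its width in both. So all nodes of $eTf$ survive in the same copy. But the ends of $e$ rule out $T_1$, and the ends of $f$ rule out $T_2$, a contradiction.
\end{proof}

\section{Applications}\label{s:app}
\subsection{Graphs}
Let $S$ be the universe of separations of a graph $G$, and let $r(X)=|X|$. Then $S$-trees correspond to tree-decompositions \cite{DO,E}, with $V_t=\bigcap_{(A,B)\in\sigma_t}B$. The size of $t$ is $|V_t|$, and \eqref{e:share} becomes
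\[
m_t(X,Y)=|X\cap V_t|.
\]
By Menger's theorem, leanness in Definition~\ref{d:lean} is then the same as in Definition~\ref{d:thomas}. So Theorem~\ref{t:main} specialises to Theorem~\ref{t:thomas}.

In a branch-decomposition of $G$, the ground set is $E(G)$, and $\lambda(X)$ counts the vertices incident with both $X$ and its complement. For an edge $e$ of the tree these vertices form its \emph{middle set} $\operatorname{mid}(e)$.

\begin{cor}
Every graph with at least two edges has a branch-decomposition of optimal width in which any two $k$-sets $Z\subseteq\operatorname{mid}(e)$ and $Z'\subseteq\operatorname{mid}(f)$ are joined by $k$ disjoint paths, unless some edge of $eTf$ has width less than $k$.
\end{cor}
\begin{proof}
Take the decomposition of Theorem~\ref{t:branch}, and suppose both alternatives fail. By Menger's theorem there is a separation $(A,B)$ with $Z\subseteq A$, $Z'\subseteq B$ and $|A\cap B|<k$. Let $X=E(G[A])$ and $Y=E(G)\setminus X$. Then $\lambda(X)<k$.

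For a side $W$ of $e$, every vertex counted by $\lambda(W\cap Y)$ lies in $(\operatorname{mid}(e)\setminus A)\cup(A\cap B)$. So $\lambda(W\cap Y)\le(|e|-k)+(k-1)<|e|$. Similarly $\lambda(W'\cap X)<|f|$ for each side $W'$ of $f$. Thus $(X,Y)$ is a bottleneck, a contradiction.
\end{proof}

\subsection{Matroids}\label{s:mat}
Let $M$ be a matroid on $E$ with rank function $r$, and let $\lambda(X)=r(X)+r(E\setminus X)-r(E)$. Following Hlin\v{e}n\'y and Whittle \cite{HW}, a \emph{tree-decomposition} of $M$ is a tree $T$ with a map $\tau:E\to V(T)$. Each edge of $T$ induces a bipartition $(X,E\setminus X)$, and its \emph{order} is $\lambda(X)$. For a node $t$, let $F_1,\dots,F_d$ be the preimages of the components of $T-t$, and put $B_i=E\setminus F_i$. The \emph{width} of $t$ is $r(E)-\sum_i(r(E)-r(B_i))$, and $\tw(M)$ is the least possible maximum width of a node.

These decompositions are exactly the $S$-trees in the universe of bipartitions of $E$, and the width of $t$ is $\sz{\sigma_t}_r$ \cite{DO,E}. The share of a set $X$ is
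\[
m_t(X)=r(X)-\sum_{i=1}^d\bigl(r(B_i\cup X)-r(B_i)\bigr).
\]
Let $N$ be an \emph{extension} of $M$, by which we mean a matroid of the same rank with $N|E=M$. We write $r$ for its rank function too. The \emph{bag} of $t$ in $N$ is $\bigcap_i\cl_N(B_i)$, or all of $E(N)$ if $d=0$.

To see what these quantities mean, suppose that $E$ is a family of vectors spanning a space $U$. The map $U\to\bigoplus_iU/\operatorname{span}(B_i)$ has kernel $U_t=\bigcap_i\operatorname{span}(B_i)$. It sends each element of $E$ to a vector with at most one non-zero coordinate. It follows that
\[
m_t(X)=\dim\bigl(U_t\cap\operatorname{span}(X)\bigr),
\]
and that the width of $t$ is $\dim U_t$.

\begin{theorem}\label{t:matroid}
Every matroid $M$ has a tree-decomposition of width $\tw(M)$ such that the following hold for all nodes $t,t'$.
\begin{itemize}
\item[(i)] $\lambda(X)\ge\min\{m_t(X),\,m_{t'}(E\setminus X),\,\mu(t,t')\}$ for all $X\subseteq E$.
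\item[(ii)] Let $N$ be an extension of $M$, and let $Z$ and $Z'$ be independent $k$-sets of $N$ in the bags of $t$ and $t'$, where $k\le\mu(t,t')$. Then there is a set $I\subseteq E\setminus(Z\cup Z')$ such that $I\cup Z$ and $I\cup Z'$ are bases of $N$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{t:main} and Lemma~\ref{l:rank} give a decomposition of width $\tw(M)$ satisfying (i). We show that (i) implies (ii).

Let $(X,Y)$ be a bipartition of $E$. Put $\delta=r(X\cup Z)-r(X)$ and $\delta'=r(Y\cup Z')-r(Y)$. Apply Lemma~\ref{l:tele} on the ground set $E\cup Z$ to the sets $B_i\cup Z$, with $C=Z$ and with $X\cup Z$ in place of $X$. Since $Z\subseteq\cl_N(B_i)$ for all $i$, we obtain
\[
\sum_i\bigl(r(B_i\cup X)-r(B_i)\bigr)\le r(X\cup Z)-k.
\]
Thus $m_t(X)\ge k-\delta$, and likewise $m_{t'}(Y)\ge k-\delta'$. By (i) we have $\lambda(X)\ge k-\delta-\delta'$, which rearranges to
\begin{equation}\label{e:edmonds}
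\bigl(r(X\cup Z)-k\bigr)+\bigl(r(Y\cup Z')-k\bigr)\ge r(E)-k .
\end{equation}

The functions $r_1(X)=r(X\cup Z)-k$ and $r_2(X)=r(X\cup Z')-k$ are rank functions of matroids on $E$. By the matroid intersection theorem \cite{Ed}, the largest size of a common independent set is $\min_X\bigl(r_1(X)+r_2(E\setminus X)\bigr)$. So \eqref{e:edmonds} gives a common independent set $I$ of size $r(E)-k$. Then $r(I\cup Z)=r(I\cup Z')=|I|+k=r(E)$, as required.
\end{proof}

The proof of (i) works for any real-valued polymatroid.

\begin{remark}
\normalfont
Leanness in \cite{E} asks that $\lambda(X)\ge\min\{k,\mu(t,t')\}$ whenever $X$ contains a rank-$k$ subset of $\tau^{-1}(t)$ and $E\setminus X$ contains a rank-$k$ subset of $\tau^{-1}(t')$. This follows from (i), since $m_t(Z)=r(Z)$ for $Z\subseteq\tau^{-1}(t)$.

It is a much weaker requirement. Take any optimal decomposition of a connected matroid, and move each element $e$ to a new leaf attached at $\tau(e)$. By (S1) no old node gains width, and the new leaf has width $r(\{e\})\le\tw(M)$. Only $k\le1$ can now occur, so the condition holds just because $M$ is connected.
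\end{remark}

If an edge $e$ of a branch-decomposition of $M$ displays $\{W_1,W_2\}$, call $\cl_N(W_1)\cap\cl_N(W_2)$ its \emph{guts} in $N$.

\begin{cor}
Every matroid $M$ with at least two elements has a branch-decomposition of optimal width with the following property. Let $N$ be an extension of $M$, and let $Z$ and $Z'$ be independent $k$-sets in the guts of $e$ and $f$. Then either some edge of $eTf$ has width less than $k$, or there is a set $I\subseteq E$ such that $I\cup Z$ and $I\cup Z'$ are bases of $N$.
\end{cor}
\begin{proof}
Take the decomposition of Theorem~\ref{t:branch}. Let $\sigma=\{(W_1,W_2),(W_2,W_1)\}$ be the star given by $e$, and let $\sigma'$ be the star given by $f$. Let $x=(X,Y)$ be a bipartition. If $\lambda(X)<m_\sigma(x)$, then $\sz{\sigma^x}_r<|e|$. The members of $\sigma^x$ have order at most its size, so $\lambda(W_i\cap Y)<|e|$ for $i=1,2$. The same applies at $f$. As there is no bottleneck,
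\[
\lambda(X)\ge\min\Bigl\{m_\sigma(x),\,m_{\sigma'}(x^*),\,\min_{g\in eTf}|g|\Bigr\}.
\]
Now argue as in the deduction of (ii) from (i), with $\sigma,\sigma'$ in place of $\sigma_t,\sigma_{t'}$.
\end{proof}

\subsection{Partition functions}
Let $\Psi$ be a real function on the partitions of a set $E$, where empty parts are allowed and do not affect the value. For a part $A$ of a partition $\alpha$, let $\alpha_{A\to X}$ be obtained by moving all elements of $X$ into $A$. Then $\Psi$ is \emph{submodular} \cite{AMNT} if
\[
\Psi(\alpha_{A\to E\setminus B})+\Psi(\beta_{B\to E\setminus A})\le\Psi(\alpha)+\Psi(\beta)
\qquad\text{for all $A\in\alpha$ and $B\in\beta$.}
\]
Call $\Psi$ \emph{monotone} if merging two parts never increases it.

Associate with a star $\{(A_i,E\setminus A_i)\}$ the partition consisting of the sets $A_i$ and the remaining singletons. Let the size of the star be the value of $\Psi$ on this partition. Monotonicity gives (S1), and submodularity gives (S2). Hence Theorems~\ref{t:main} and~\ref{t:both} apply to every monotone submodular partition function.

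\subsection{Order functions do not suffice}
By Lemma~\ref{l:share}(d), an $\F$-lean tree satisfies
\begin{equation}\label{e:weak}
\lambda(a,a'^*)\ge\min\{|a|,\,|a'|,\,\mu(t,t')\}
\end{equation}
for all $a\le a'^*$ addable at $t$ and $t'$ respectively. Like linkedness, this condition mentions only the order function, so one might hope to obtain both without a size function. Erde's theorem on linked trees assumes only that the order function is \emph{grounded}. This is equivalent to requiring $|u|\le|x|$ whenever $u\le x$ and $u\le x^*$. We show that groundedness cannot be dropped there, and that it is not enough for \eqref{e:weak}.

\begin{prop}
For each of the following there is a universe $S$ with an order function, and a family $\F$ fixed under shifting which admits an $S$-tree, such that:
\begin{itemize}
\item[(a)] $S$ consists of set separations, and no $S$-tree over $\F$ is linked;
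\item[(b)] the order function is grounded, and no $S$-tree over $\F$ satisfies \eqref{e:weak}.
\end{itemize}
\end{prop}
\begin{proof}
(a) Let $S$ consist of the three set separations $\bot<z<\top$ of a one-element set, with $|\bot|=|\top|=1$ and $|z|=0$. Let $\F$ consist of $\{\top\}$ and all three-member stars with members in $\{\bot,z\}$. Since $\top$ is linked to neither $\bot$ nor $z$, this family is fixed under shifting. The tree $K_{1,3}$, with $\bot$ pointing to its centre, is over $\F$.

Any tree over $\F$ has only degrees $1$ and $3$ and is not a single edge, so it has two leaves with a common neighbour. The path between them has labels $\bot$ and $\top$, both of order $1$, whereas $\lambda(\bot,\top)=0$.

(b) Take ten vertices $x_i,x_i^*$, for $i\in\mathbb Z_5$. Let $H$ be the graph in which $x_i^*$ is joined to $x_{i+1}$ and $x_{i+1}^*$. Let $H^*$ be its image under $*$, in which $x_i$ is joined to $x_{i+1}$ and $x_{i+1}^*$. These graphs are edge-disjoint, and their union has no triangle. Every $4$-cycle in their union has a vertex of some index $i$ whose two neighbours on the cycle have index $i+1$. So no $4$-cycle alternates between $H$ and $H^*$.

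Let $S$ consist of $\bot$, $\top$, the ten vertices, and the edges of $H$ and $H^*$. Order it by putting each edge of $H$ below its ends and each edge of $H^*$ above its ends, and taking the transitive closure. We check that any two incomparable elements have a join, so that $S$ is a universe.
\begin{itemize}
\item If one is an edge of $H^*$, their join is $\top$.
\item If they are edges of $H$ with a common end, that end is their join, because there are no triangles.
\item Otherwise no vertex lies above both. At most one edge of $H^*$ does, because there are no triangles and no alternating $4$-cycles.
\end{itemize}

Give $\bot$ and $\top$ order $0$, the vertices order $1$, and the edges order $2$. If an edge of $H$ is incomparable with another element then their meet is $\bot$, and the dual statement holds for $H^*$. Two distinct vertices have meet $\bot$ or join $\top$. So this function is submodular. It is grounded because only $\bot$ lies below both $x_i$ and $x_i^*$.

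Let $\F$ be the family of stars containing no edge of $H^*$. A single edge labelled $x_0$ is a tree over $\F$. To see that $\F$ is fixed under shifting, let $s\in\sigma\in\F$ and let $x$ be linked to some $u\le s$. For any $v\ge u$ we have $|v\wedge x|\ge|x|$, and so $|v\vee x|\le|v|$. Hence no member of $\sigma$ gains order in $\sigma(s\to x)$. The members other than $s$ can only move down, so an edge of $H^*$ could arise only as $s\vee x$ with $s\in E(H)$. If $u=\bot$ then $|x|=0$, and $s\vee x\in\{s,\top\}$. If $u=s$ then $s\vee x=x$. This is not an edge of $H^*$, since otherwise a vertex would lie between $s$ and $x$, and $x$ would not be linked to $s$.

Now let $T$ be any tree over $\F$. No label is an edge of $H^*$, and hence none is an edge of $H$. Vertices with different indices cross, so all labels lie in $\{\bot,\top,x_i,x_i^*\}$ for one $i$. Orient each edge of $T$ so that its label is $\bot$ or $x_i$, and let $t$ be a sink. The edges $a=x_i^*x_{i+1}$ and $a'=x_i^*x_{i+1}^*$ of $H$ both lie below $x_i^*$, so both are addable at $t$. They have order $2$, but $a\le x_{i+1}\le a'^*$. So \eqref{e:weak} fails with $t'=t$.
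\end{proof}

The lattice in (b) is not distributive. We have not been able to decide whether \eqref{e:weak} can always be achieved in grounded universes of \emph{set} separations. In particular, we do not claim that Theorem~\ref{t:both} contains \cite[Theorem 3.2]{E} for every grounded order function.

\end{document}
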